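\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\P}{\mathbb P}

\title{A short proof of the second-order asymptotics for the block counting process of regularly varying $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_t$ be the number of blocks of a standard $\Lambda$-coalescent whose driving measure has a density asymptotic to $Ay^{-\beta}$ at zero, $0<\beta<1$, and let $v_t$ be its speed of coming down from infinity. Limic and Talarczyk [\emph{Ann. Probab.} \textbf{43} (2015) 1419--1455] proved that $(\eps^{-1/(1+\beta)}(N_{\eps t}/v_{\eps t}-1))_{t\ge0}$ converges in the Skorokhod space to a $(1+\beta)$-stable process of Ornstein--Uhlenbeck type. We give a short proof of this theorem. Dividing $N$ by a stochastic exponential removes its jumps, and separation of variables then expresses $N/v-1$, path by path and up to a smaller term, as a bounded linear transform of the driving noise. The theorem follows from the convergence of a single rescaled L\'evy process. The first-order asymptotics $N_t\sim v_t$ is obtained along the way.
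\end{abstract}

\noindent\emph{MSC:} Primary 60J25; secondary 60F17, 60G52, 60G55.\\
\emph{Keywords:} $\Lambda$-coalescent, coming down from infinity, stable L\'evy process, Doss--Sussmann transformation.

\section{Introduction and main results}

\subsection{Background}
Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag} is a Markov process on the partitions of $\N$. When its restriction to $\{1,\dots,n\}$ has $b$ blocks, each group of $k\ge2$ of them merges at rate $\int y^{k-2}(1-y)^{b-k}\Lambda(dy)$. We consider the standard coalescent, which starts from singletons, and write $N_t$ for its number of blocks at time $t$.

Suppose that $\Lambda$ has no atom at $0$ or $1$, and put $\nu(dy)=y^{-2}\Lambda(dy)$. The mean rate at which $N$ decreases from the state $k$ is $\Psi(k)$, where
\begin{equation}\label{e:Psi}
\Psi(q)=\int_0^1\bigl((1-y)^q-1+qy\bigr)\,\nu(dy),\qquad q\ge1.
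\end{equation}
Schweinsberg \cite{Sch} showed that the coalescent \emph{comes down from infinity}, meaning that almost surely $N_t<\infty$ for all $t>0$, if and only if
\begin{equation}\label{e:cdi}
\sum_{k\ge2}1/\Psi(k)<\infty.
\end{equation}
In that case define $v_t$, $t>0$, by
\begin{equation}\label{e:v}
F(v_t)=t,\qquad\text{where } F(q)=\int_q^\infty\frac{dx}{\Psi(x)}.
\end{equation}
Define $v^*$ in the same way from $\Psi^*(q)=\int\psi(qy)\,\nu(dy)$, where $\psi(x)=e^{-x}-1+x$. Berestycki, Berestycki and Limic \cite{BBL} proved that $N_t/v^*_t\to1$ as $t\to0$, almost surely and in $L^p$. For the measures considered below, the almost sure statement goes back to \cite{BBS}. Bansaye \cite{Ban} later recovered the speed by approximating $N$ with a deterministic flow.

The second-order behavior was found by Limic and Talarczyk \cite{LT}, whose theorem is the subject of this paper. They start from the moment bounds of \cite{BBL} and linearize an equation for $N/v$, using estimates on two derivatives of $\Psi(q)/q$. They then prove convergence of the linearized process through its finite-dimensional distributions, Aldous' criterion and a further approximation near $t=0$. In \cite{LT2} they adapt this scheme to coalescents with a Kingman part, where the limit is Gaussian. Lin and Mallein \cite{LM} gave a simple proof of the one-dimensional convergence for the $\mathrm{Beta}(1-\beta,1+\beta)$-coalescent, based on its coupling with a stable branching process. Our aim is a simple proof of the functional theorem for all the measures treated in \cite{LT}.

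\subsection{Main results}
The following hypothesis, which is that of \cite{LT}, is in force throughout.

\begin{assumption}
$\Lambda(\{0\})=\Lambda(\{1\})=0$, and there are $y_0\in(0,1]$, $\beta\in(0,1)$ and $A\in(0,\infty)$ such that
\begin{equation}\tag{A}\label{e:A}
\Lambda(dy)=g(y)\,dy\ \text{ on }[0,y_0],\qquad \lim_{y\to0+}y^\beta g(y)=A.
\end{equation}
\end{assumption}

It implies \eqref{e:cdi}; see Lemma \ref{l:h}. Set
\begin{equation}\label{e:c}
c=A\int_0^\infty\psi(x)x^{-2-\beta}dx=\frac{A\,\Gamma(1-\beta)}{\beta(1+\beta)},\qquad
K=\Bigl(-c\cos\frac{\pi(1+\beta)}2\Bigr)^{1/(1+\beta)}.
\end{equation}
Let $L$ be the $(1+\beta)$-stable L\'evy process without negative jumps for which
\begin{equation}\label{e:L}
Ee^{izL_1}=\exp\Bigl\{-|z|^{1+\beta}\Bigl(1-i(\sgn z)\tan\frac{\pi(1+\beta)}2\Bigr)\Bigr\},\qquad z\in\R.
\end{equation}
Put $X_0=0$ and $X_t=N_t/v_t-1$ for $t>0$. For any process $Y$ we write
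\[
Y^\eps_t=\eps^{-1/(1+\beta)}\,Y_{\eps t},\qquad t\ge0.
\]

\begin{thm}[{\cite[Theorem 1.2]{LT}}]\label{t:main}
Under \eqref{e:A}, as $\eps\to0$, the process $X^\eps$ converges in law in $D([0,\infty))$, with the $J_1$ topology, to
\[
Z_t=-\frac Kt\int_0^tu\,dL_u,\quad t>0,\qquad Z_0=0.
\]
\end{thm}

\begin{rem}
In \cite{LT} the integral is taken against the stable random measure $\mathcal M$ with $\mathcal M([0,t])=L_t$. The two integrals agree, since they are limits in probability of the same Riemann sums.
\end{rem}

The method also gives the corollary in \cite{LT} on other choices of speed.

\begin{thm}[{\cite[Theorem 1.4]{LT}}]\label{t:speed}
Under \eqref{e:A}, the conclusion of Theorem \ref{t:main} remains true if $v_t$ is replaced
\begin{itemize}
\item[(a)] by $v^*_t$;
\item[(b)] by $(\beta ct)^{-1/\beta}$, provided that $y^\beta g(y)-A=O(y^\gamma)$ as $y\to0$ for some $\gamma>\beta/(1+\beta)$.
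\end{itemize}
\end{thm}

\subsection{Main tools}
Let $h(q)=\Psi(q)/q$. The speed satisfies $d\log v=-h(v)\,dt$, and we shall see that
\[
d\log N=-h(N)\,dt-dW
\]
for a process $W$ with $W_0=0$. The main step is to study $F(Ne^W)$ in place of $N/v$. This function of time is absolutely continuous and vanishes at $0$. Its derivative is $h(N)/h(Ne^W)$, which is close to $1-\beta W$ for the sole reason that $N$ is large. Thus we need no prior knowledge of $N/v$, and no singular equation has to be solved at $t=0$. One integration gives the expansion of $N/v$, uniformly near $0$ (Lemma \ref{l:path}).

Removing the noise by a change of variables is the classical device of Doss \cite{Doss} and Sussmann \cite{Sus}. The martingale analysis of $\log N$ comes from \cite{BBL}, and for coalescents with dust $\log N$ is compared with a drifted subordinator in \cite{KSW,KW}. A random clock whose deviation from $t$ is the integral of a L\'evy process appears in \cite{LM}, where it comes from the Lamperti transform. From \cite{LT} we take the Poisson integral representation of $N$ and the idea of comparing its martingale with a L\'evy process in $L^2$. All the estimates that we need are proved below.

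Besides the Poisson construction of the coalescent, the criterion \eqref{e:cdi} and the basic properties of Poisson integrals, we use two textbook facts. Write $\|w\|_t=\sup_{0\le s\le t}|w_s|$.
\begin{itemize}
\item \emph{Lenglart's inequality} \cite[Lemma I.3.30]{JS}. If $R$ is a square integrable martingale with $R_0=0$, then $\P(\|R\|_t\ge a)\le b/a^2+\P(\langle R\rangle_t\ge b)$ for all $a,b,t>0$.
\item \emph{Skorokhod's theorem on L\'evy processes} \cite[Theorem 15.17]{Kal}. If $Y,Y^{(1)},Y^{(2)},\dots$ are L\'evy processes and $Y^{(n)}_1\to Y_1$ in law, then they can be realized on one probability space so that $\|Y^{(n)}-Y\|_T\to0$ in probability for every $T$.
\end{itemize}

Section \ref{s:prelim} contains the facts about $h$ and $v$, and Section \ref{s:eq} the equation for $\log N$. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Theorem \ref{t:speed} in Section \ref{s:speed}. The letter $C$ denotes finite constants whose value may change. The notation $a_t=o(b_t)$ means that $|a_t|\le\eta_tb_t$ for small $t$, with $\eta_t\to0$; here $b_t$ is allowed to vanish.

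\section{Preliminary results}\label{s:prelim}
The density condition in \eqref{e:A} enters the proof of Theorem \ref{t:main} only through the next lemma.

\begin{lem}\label{l:scale}
Let $\varphi_q\colon(0,q)\to\mathbb C$, $q\ge1$, be measurable functions such that $|\varphi_q(x)|\le C(x\wedge x^2)$ and $\varphi_q\to\varphi$ pointwise as $q\to\infty$. Then
\[
\lim_{q\to\infty}q^{-1-\beta}\int_0^1\varphi_q(qy)\,\nu(dy)=A\int_0^\infty\varphi(x)x^{-2-\beta}dx.
\]
\end{lem}

\begin{proof}
Choose $a\in(0,y_0]$ so that $y^\beta g(y)$ is bounded on $(0,a]$. The range $y>a$ contributes $O(q^{-\beta})$. After the substitution $x=qy$, the range $y\le a$ contributes
\[
\int_0^{aq}\varphi_q(x)\,(x/q)^\beta g(x/q)\,x^{-2-\beta}dx,
\]
and dominated convergence applies because $0<\beta<1$.
\end{proof}

\begin{lem}\label{l:h}
\begin{itemize}
\item[(i)] The function $h$ is positive, increasing and concave on $(1,\infty)$, and $h(q)\sim cq^\beta$ as $q\to\infty$. In particular, \eqref{e:cdi} holds.
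\item[(ii)] As $q\to\infty$ and $\lambda\to1$ jointly,
\[
h(\lambda q)/h(q)=1+(\beta+o(1))(\lambda-1).
\]
\item[(iii)] The function $v$ is well defined and $C^1$ on $(0,\infty)$, with $(\log v)'=-h(v)$. As $t\to0$, we have $v_t\sim(\beta ct)^{-1/\beta}$ and $h(v_t)\sim1/(\beta t)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first three properties can be read from
\[
h(q)=\int_0^1\int_0^y\bigl(1-(1-r)^{q-1}\bigr)\,dr\,\nu(dy).
\]
For the asymptotics apply Lemma \ref{l:scale} to $\varphi_q(x)=(1-x/q)^q-1+x$. These functions converge to $\psi$, and $0\le\varphi_q(x)\le\psi(x)\le x\wedge x^2$.

(ii) We argue as in the monotone density theorem. By concavity, the slope
\[
S_q(\lambda)=\frac{h(\lambda q)-h(q)}{(\lambda-1)h(q)}
\]
is nonincreasing in $\lambda$. So if $0<|\lambda-1|\le\delta<1$ and $q$ is large, it lies between $S_q(1+\delta)$ and $S_q(1-\delta)$. By (i), these bounds converge as $q\to\infty$ to $((1\pm\delta)^\beta-1)/(\pm\delta)$, and both limits tend to $\beta$ as $\delta\to0$.

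(iii) Since $\Psi$ is convex and $\Psi(1)=0$, we have $\Psi(q)\le(q-1)\Psi(2)$ on $[1,2]$, so $F(1+)=\infty$. Hence $F$ is a $C^1$ bijection from $(1,\infty)$ to $(0,\infty)$ with $F'(q)=-1/(qh(q))$. By (i), $F(q)\sim q^{-\beta}/(\beta c)$ as $q\to\infty$. The claims follow from $v=F^{-1}$.
\end{proof}

\section{An integral equation for $\log N$}\label{s:eq}
We use Pitman's Poisson construction \cite{Pit}, in the form given in \cite{LT}. Let $\pi$ be a Poisson random measure on $(0,\infty)\times(0,1)\times[0,1]^\N$ with intensity $ds\,\nu(dy)\,d\x$, where $d\x$ is the law of a sequence of independent uniform variables. Let $\hat\pi$ be the compensated measure; martingales refer to the augmented filtration of $\pi$. At an atom $(s,y,\x)$, list the blocks in the order of their least elements and merge those whose rank $j$ satisfies $x_j\le y$. If there were $k$ blocks, their number decreases by the fraction
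\[
\rho(k,y,\x)=\frac1k\Bigl(\sum_{j=1}^k\ind_{\{x_j\le y\}}-1\Bigr)^+\in[0,1).
\]
By \eqref{e:cdi}, $N$ is finite on $(0,\infty)$. Also $N_{0+}=\infty$, because for each $n$ the integers $1,\dots,n$ stay in distinct blocks for a positive time.

\begin{lem}\label{l:rho}
For all $k\ge1$, with $\rho=\rho(k,y,\x)$,
\[
\iint\rho\,d\x\,\nu(dy)=h(k),\qquad
\iint\rho^2\,d\x\,\nu(dy)\le C,\qquad
\iint(\rho-y)^2\,d\x\,\nu(dy)\le Ck^{\beta-1}.
\]
\end{lem}

\begin{proof}
Under $d\x$ we have $k\rho=\xi-\ind_{\{\xi\ge1\}}$, with $\xi$ binomial of parameters $k$ and $y$. Thus $kE\rho=ky-1+(1-y)^k$ and $E\rho^2\le k^{-2}E[\xi(\xi-1)]\le y^2$. This gives the first two claims, and also $E(\rho-y)^2\le4y^2$. On the other hand,
\[
k^2E(\rho-y)^2\le2\operatorname{Var}\xi+2\P(\xi\ge1)\le4ky.
\]
Hence $E(\rho-y)^2\le4k^{-2}\bigl(ky\wedge(ky)^2\bigr)$, and the last claim follows from Lemma \ref{l:scale} with $\varphi_q(x)=x\wedge x^2$.
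\end{proof}

By Lemma \ref{l:rho} and the finiteness of $\Lambda$, the integrals
\[
V_t=\int_{\{s\le t\}}\rho(N_{s-},y,\x)\,\hat\pi(ds\,dy\,d\x),\qquad
M_t=\int_{\{s\le t\}}y\,\hat\pi(ds\,dy\,d\x)
\]
are square integrable martingales starting from $0$, and $M$ is a L\'evy process. The jumps of $V$ are $\Delta V_s=1-N_s/N_{s-}\in[0,1)$, and its quadratic variation $[V]_t=\sum_{s\le t}(\Delta V_s)^2$ satisfies $E[V]_t\le Ct$. Define
\[
W=V+Q,\qquad Q_t=\sum_{0<s\le t}\bigl(-\log(1-\Delta V_s)-\Delta V_s\bigr),
\]
so that $e^{-W}$ is the stochastic exponential of $-V$. Only finitely many jumps of $V$ in a bounded interval exceed $1/2$, and $0\le-\log(1-x)-x\le x^2$ on $[0,1/2]$. So $Q$ is finite and c\`adl\`ag, $Q_0=0$, and almost surely
\begin{equation}\label{e:Q}
0\le Q_t\le[V]_t\qquad\text{for all sufficiently small }t.
\end{equation}

\begin{prop}\label{p:eq}
Almost surely, for all $0<r<t$,
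\[
\log N_t+W_t=\log N_r+W_r-\int_r^th(N_s)\,ds.
\]
\end{prop}

\begin{proof}
On $(r,t]$ we have $h(N_s)\le h(N_r)<\infty$. After localizing on the events $\{N_r\le k\}$, we may therefore integrate against $\pi$ and its intensity separately. By Lemma \ref{l:rho},
\[
V_t-V_r=\sum_{r<s\le t}\Delta V_s-\int_r^th(N_s)\,ds.
\]
By right continuity this holds for all $r<t$ simultaneously. Now add $Q_t-Q_r$, and use $\sum_{r<s\le t}\log(1-\Delta V_s)=\log N_t-\log N_r$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
We state three lemmas and deduce the theorem from them. The lemmas are proved in the subsections that follow. For a c\`adl\`ag function $w$ with $w_0=0$, put
\[
(\Phi w)_t=w_t-\frac1t\int_0^tw_s\,ds,\quad t>0,\qquad(\Phi w)_0=0.
\]
The map $\Phi$ is linear, and
\begin{equation}\label{e:Phi}
\|\Phi w\|_T\le2\|w\|_T,\qquad(\Phi w)^\eps=\Phi(w^\eps),\qquad Z=-\Phi(KL),
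\end{equation}
the last identity being integration by parts. The first lemma is deterministic.

\begin{lem}\label{l:path}
Let $n\colon(0,t_0]\to[1,\infty)$ and $w\colon[0,t_0]\to\R$ be c\`adl\`ag, with $n_{0+}=\infty$ and $w_0=0$. Suppose that
\begin{equation}\label{e:det}
\log n_t+w_t=\log n_r+w_r-\int_r^th(n_s)\,ds,\qquad0<r<t\le t_0.
\end{equation}
Then
\[
\frac{n_t}{v_t}-1=-(\Phi w)_t+o(\|w\|_t)\qquad\text{as }t\to0.
\]
\end{lem}

By Proposition \ref{p:eq}, this applies to almost every path of $(N,W)$. Thus, almost surely,
\begin{equation}\label{e:exp}
X_t=-(\Phi W)_t+o(\|W\|_t),\qquad\text{and in particular }N_t\sim v_t.
\end{equation}

\begin{lem}\label{l:WM}
For every $T>0$, $\|W^\eps-M^\eps\|_T\to0$ in probability as $\eps\to0$.
\end{lem}

\begin{lem}\label{l:M}
As $\eps\to0$, $M^\eps_1$ converges in law to $KL_1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\eps\to0$ along any sequence. By Lemma \ref{l:M} and Skorokhod's theorem, suitable copies of the L\'evy processes $M^\eps$ converge to $KL$ locally uniformly, in probability. Hence $\|M^\eps\|_T$ is bounded in probability for each $T$, and by \eqref{e:Phi}, $-\Phi M^\eps$ converges in law to $Z$ in the $J_1$ topology.

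By \eqref{e:exp} and \eqref{e:Phi}, almost surely as $\eps\to0$,
\[
\|X^\eps+\Phi M^\eps\|_T\le2\|W^\eps-M^\eps\|_T+o\bigl(\|W^\eps\|_T\bigr).
\]
By Lemma \ref{l:WM}, the first term on the right tends to $0$ in probability and $\|W^\eps\|_T$ is bounded in probability. So the left side tends to $0$ in probability for every $T$, and $X^\eps$ has the same limit in law as $-\Phi M^\eps$.
\end{proof}

\subsection{Proof of Lemma \ref{l:path}}
Put $m_t=n_te^{w_t}$. Then $m_{0+}=\infty$, and after decreasing $t_0$ we may assume that $m>2$. By \eqref{e:det}, $\log m$ is locally Lipschitz on $(0,t_0]$ with derivative $-h(n_t)$ almost everywhere. Hence $\theta_t=F(m_t)$ is locally Lipschitz, $\theta_{0+}=0$, and $\theta'_t=h(n_t)/h(m_t)$ almost everywhere. Lemma \ref{l:h}(ii), with $q=m_t$ and $\lambda=e^{-w_t}$, gives
\[
\frac{h(n_t)}{h(m_t)}=1-\beta w_t+o(|w_t|).
\]
Integrating from $0$, we get
\begin{equation}\label{e:theta}
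\theta_t-t=-\beta\int_0^tw_s\,ds+o(t\|w\|_t).
\end{equation}
In particular $\theta_t\sim t$. Now $m_t=v_{\theta_t}$. By the mean value theorem, Lemma \ref{l:h}(iii) and \eqref{e:theta},
\[
\log m_t-\log v_t=-\frac{1+o(1)}{\beta t}\,(\theta_t-t)=\frac1t\int_0^tw_s\,ds+o(\|w\|_t).
\]
Subtracting $w_t$ gives $\log(n_t/v_t)=-(\Phi w)_t+o(\|w\|_t)$. This quantity is $O(\|w\|_t)$, and $\|w\|_t\to0$, so the lemma follows from $e^x-1=x+O(x^2)$.\qed

\subsection{Proof of Lemma \ref{l:WM}}
Write $W-M=Q+R$, where $R=V-M$. Since $E[V]_{\eps T}\le C\eps T$ and $1>1/(1+\beta)$, the bound \eqref{e:Q} shows that $\|Q^\eps\|_T\to0$ in probability.

For $R$, Lemma \ref{l:rho} and the relation $N_t\sim v_t\sim(\beta ct)^{-1/\beta}$ from \eqref{e:exp} give
\[
\langle R\rangle_t\le C\int_0^tN_s^{\beta-1}ds\le CtN_t^{\beta-1}=O(t^{1/\beta})\qquad\text{as }t\to0,\text{ almost surely}.
\]
Since $1/\beta>2/(1+\beta)$, it follows that $\langle R^\eps\rangle_T=\eps^{-2/(1+\beta)}\langle R\rangle_{\eps T}\to0$ almost surely. Lenglart's inequality now gives $\|R^\eps\|_T\to0$ in probability.\qed

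\subsection{Proof of Lemma \ref{l:M}}
Fix $z\in\R$, and put $q=\eps^{-1/(1+\beta)}$ and $\varphi(x)=e^{izx}-1-izx$. By the L\'evy--Khintchine formula and Lemma \ref{l:scale}, the characteristic exponent of $M^\eps_1$ at $z$ is
\[
q^{-1-\beta}\int_0^1\varphi(qy)\,\nu(dy)\longrightarrow A\int_0^\infty\varphi(x)x^{-2-\beta}dx=c\,(-iz)^{1+\beta}.
\]
The last equality is the identity $A\int_0^\infty\psi(\lambda x)x^{-2-\beta}dx=c\lambda^{1+\beta}$, continued analytically from $\lambda>0$ to $\operatorname{Re}\lambda\ge0$. Finally,
\[
c\,(-iz)^{1+\beta}=c\cos\frac{\pi(1+\beta)}2\;|z|^{1+\beta}\Bigl(1-i(\sgn z)\tan\frac{\pi(1+\beta)}2\Bigr),
\]
which by \eqref{e:c} and \eqref{e:L} is the characteristic exponent of $KL_1$.\qed

\section{Robustness in the choice of speed}\label{s:speed}
Lemma \ref{l:path} can also be used to compare two deterministic speeds.

\begin{proof}[Proof of Theorem \ref{t:speed}]
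Let $\tilde v$ be the new speed. It satisfies $\tilde v_{0+}=\infty$ and $(\log\tilde v)'=-\tilde h(\tilde v)$, where $\tilde h(q)=\Psi^*(q)/q$ in case (a) and $\tilde h(q)=cq^\beta$ in case (b). We claim that for some $\gamma\in(\beta/(1+\beta),\beta]$,
\begin{equation}\label{e:hh}
\tilde h(q)-h(q)=O(q^{\beta-\gamma})\qquad\text{as }q\to\infty.
\end{equation}
For $q\ge1$ we have $0\le e^{-qy}-(1-y)^q\le q\psi(y)\le qy^2$, so $\Psi^*(q)-\Psi(q)=O(q)$. This proves \eqref{e:hh} in case (a), with $\gamma=\beta$. In case (b) we may decrease $\gamma$ so that $\gamma<\beta$. Write $cq^{1+\beta}=A\int_0^\infty\psi(qy)y^{-2-\beta}dy$, and split this integral and the one defining $\Psi^*$ at a small fixed $a>0$. Then
\[
|\Psi^*(q)-cq^{1+\beta}|\le C\int_0^\infty\psi(qy)\,y^{\gamma-\beta-2}dy+Cq=O(q^{1+\beta-\gamma}),
\]
and \eqref{e:hh} follows again.

In both cases $\tilde h(q)\sim cq^\beta$, so $\tilde v_t\sim(\beta ct)^{-1/\beta}$ as in Lemma \ref{l:h}(iii). For small $t$, therefore, $n=\tilde v$ satisfies \eqref{e:det} with
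\[
w_t=\int_0^t(\tilde h-h)(\tilde v_s)\,ds=O(t^{\gamma/\beta}).
\]
Lemma \ref{l:path} gives $v_t/\tilde v_t-1=O(t^{\gamma/\beta})=o(t^{1/(1+\beta)})$. Since
\[
\frac{N_t}{\tilde v_t}-1=X_t+(1+X_t)\Bigl(\frac{v_t}{\tilde v_t}-1\Bigr)
\]
and $X_t\to0$ almost surely, the two rescaled processes differ by a term that tends to $0$ locally uniformly, almost surely. The result now follows from Theorem \ref{t:main}.
\end{proof}

\end{document}
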